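\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hom}{Hom}

\title[Nodal deformations and gonality]{Nodal deformations of curves on surfaces\\
and the gonality of the normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the singularities that a curve on a surface must keep
when it moves with constant geometric genus.

Let $X$ be a smooth complex projective surface. The integral curves of
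geometric genus $g$ form a locally closed subset of the Hilbert scheme of
$X$; we call its irreducible components the \emph{maximal families} of
genus $g$. Let $Z\subset X$ be such a curve, let $f:C\to X$ be its
normalization, and set
\[
\kappa \;=\; (K_X\cdot Z).
\]
The question, which is Problem A of Dedieu and Sernesi \cite{DS}, is whether
$Z$ lies in a maximal family whose general member has only nodes. In other
words, does $Z$ belong to the closure of the Severi variety of nodal curves
of genus $g$?

For the plane the answer is yes, by work of Zariski \cite{Z} and of
Arbarello and Cornalba \cite{AC}. Their methods give the same answer on any
surface as long as $\kappa\le -4$; see \cite{H}, \cite{KS}, and \cite{DS}
for a full account. For larger $\kappa$, the known results for an arbitrary
number of nodes rely on special properties of $K_X$. Kleiman and Shende
\cite{KS} treat certain rational surfaces. Dedieu and Sernesi show that
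the answer is yes on K3 and abelian surfaces if $C$ has gonality at least
$4$, and on Enriques surfaces if $C$ has Clifford index at least $5$. They
also give examples in which it is no.

We will prove a criterion that requires nothing of the surface and allows
any value of $\kappa$: \emph{the answer is yes whenever the gonality of $C$
is at least $\kappa+7$}. We will show that $7$ is the best possible
constant. We will also show that on Enriques and bielliptic surfaces the
answer can be no for curves of arbitrarily large genus.

\subsection{The method: differentiating a cross-ratio}

The classical argument is of first order. Suppose that the general curve of
a family has a triple point, with preimages $p_1,p_2,p_3\in C$. Then the
values at these points of the normal vector fields of the family satisfy a
linear relation. By duality, the relation typically comes from a section
$s$ of $f^*\omega_X$ with simple poles along $D=p_1+p_2+p_3$, and one tries
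to show that $s$ cannot exist. If $\kappa\le-4$ this is a matter of degrees.
If $\omega_X$ is torsion, a power of $s$ is a rational function of small
degree, which large gonality rules out. In general neither argument is
available: every curve carries line bundles of the form $\cO_C(D'-D)$, and
$f^*\omega_X$ may be one of them.

We therefore accept the section $s$ and study how it varies. Its value at
$p\in C$ is a $2$-form on the tangent plane of $X$ at $f(p)$. Move the
curve, keeping fixed both the triple point and the point $f(p)$. We will
deduce from the theorem of Green and Lazarsfeld on normal generation that
the logarithmic derivative of $s(p)$ is given by a linear form on the space
of motions \emph{which does not depend on $p$}. Letting $p$ tend to $p_1$
and to $p_2$, we find that the ratio of the residues of $s$ at these two
points is stationary as soon as the first two tangent lines are.

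On the other hand, the residue theorem identifies this ratio, up to sign,
with the cross-ratio of the three tangent lines and a fourth, fixed line.
If the third tangent can be turned while the first two stay put, the two
computations contradict each other. Tacnodes and cusps will be handled
by looking at the poles of the same logarithmic derivative.

\subsection{A sample calculation}

The first case outside the classical range is $\kappa=-3$. Here $s$ has no
zeroes, so the motions that fix the triple point are identified with the
holomorphic differentials on $C$. The normal generation that we need is Max
Noether's theorem, and the three tangents turn independently exactly when
$h^0(\cO_C(D))=1$. So the argument can fail only if $C$ is hyperelliptic or
trigonal.

For trigonal curves it does fail. Fix a polynomial $F(t)$ of degree $3\ell$
with simple roots, and consider the curves
\[
F(t)\,\bigl(w-b(t)\bigr)^3=a(t)^3,\qquad \deg a\le 2\ell-1,\quad
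\deg b\le \ell-1 .
\]
The general one has genus $g=3\ell-2$ and a triple point over each root of
$a$. There are $g+2$ parameters, which is the dimension of a maximal family
with $\kappa=-3$. In Section~\ref{sharp} we will see that on a suitable
rational surface these curves do fill up such a family.

\subsection{Notation and conventions}

We work over the complex numbers. A curve is \emph{nodal} if all its
singular points, if any, are ordinary double points. An integral curve
$Z\subset X$ is \emph{persistently non-nodal} if no maximal family containing
it has a nodal member.

For a smooth curve $C$ we write $\gon(C)$ for the least degree of a
nonconstant map to $\PP^1$, and $\Cliff(C)$ for the Clifford index. If $U$
and $U'$ are spaces of sections of line bundles on $C$, then $U\cdot U'$ is
the span of their products. We will use two results on curves.

\begin{itemize}
\item[(GL)] A very ample line bundle $L$ on a curve of genus $g\ge4$ with
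$\deg L\ge 2g+1-2h^1(L)-\Cliff(C)$ is normally generated
\cite[Theorem 1]{GL}. In particular $H^0(L)\cdot H^0(L)=H^0(L^2)$.
\item[(CM)] For $g\ge 4$ we have $\Cliff(C)\ge\gon(C)-3$ \cite{CM}.
\end{itemize}

\subsection{Statement of the results}

Our main result is the following.

\medskip
\noindent{\bf The gonality criterion} (Theorem \ref{main}).
{\it Let $Z$ be an integral curve on a smooth projective surface $X$, with
normalization $C$. If
\[
\gon(C)\;\ge\;(K_X\cdot Z)+7,
\]
then the general member of every maximal family containing $Z$ is nodal.}
\medskip

For example, gonality at least $7$ suffices for every curve on a surface
with $-K_X$ nef. Gonality at least $4$, $5$ or $6$ suffices on any surface
when $-\kappa$ is $3$, $2$ or $1$ respectively.

\medskip
\noindent{\bf Sharpness} (Theorem \ref{thmsharp}).
{\it For $\kappa=-3$ and for $\kappa=0$ there are persistently non-nodal
curves of arbitrarily large genus with $\gon(C)=\kappa+6$. For every
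positive multiple $\kappa$ of $3$ there are such curves with
$\gon(C)\ge(\kappa+9)/2$.}

\medskip
\noindent{\bf Enriques and bielliptic surfaces} (Theorems \ref{enriques}
and \ref{bielliptic}).
{\it There exist an Enriques surface and a bielliptic surface, each of which
contains persistently non-nodal curves of arbitrarily large geometric genus.}
\medskip

Thus the constant $7$ cannot be lowered, and any bound valid on all surfaces
must grow at least linearly with $\kappa$. We do not determine the best
bound for each separate value of $\kappa$. On K3 and abelian surfaces the
criterion of \cite{DS} is stronger than ours. Our hypothesis fails whenever
$|K_X|$ cuts out a pencil on $C$, so for $\kappa>0$ it is of use mainly on
surfaces with $p_g\le1$.

\section{The general curve of a maximal family}

\subsection{The set-up}\label{setup}

We begin with some standard facts, all of which may be found in
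\cite[\S\S1--2]{DS}. By Teissier's theorems \cite{T}, a family of integral
curves of constant geometric genus over a normal base has a simultaneous
normalization, and is equisingular over a dense open set. Gonality can only
drop under specialization of smooth curves. So if one member of a maximal
family satisfies
\begin{equation}\label{hyp}
\gon(C)\ge\kappa+7,
\end{equation}
the general member does too.

For the rest of this section we fix a maximal family whose general member
satisfies \eqref{hyp}. Since the case $\kappa\le-4$ is classical, we assume
$\kappa\ge-3$. From $\gon(C)\le(g+3)/2$ we get $g\ge2\kappa+11\ge5$. We will
mostly use \eqref{hyp} in the form
\begin{equation}\label{one}
h^0(C,L)\le 1\quad\text{for every line bundle $L$ of degree at most
$\kappa+6$.}
\end{equation}

Let $V$ be a smooth irreducible variety, \'etale over a dense open subset of
the family, and let
\[
\pi:\cC\longrightarrow V,\qquad \Phi:\cC\longrightarrow X
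\]
be the family of normalizations. We choose $V$ so that the image curves are
equisingular and the preimages of their singular points form disjoint
sections of $\pi$. We will shrink $V$ further without comment. In
particular, whatever we prove for a general fiber may be assumed for all
fibers.

Let $f:C\to X$ be the fiber over a general point $0\in V$, and let $R$ be
the divisor of zeroes of $df$. Let $N_f=f^*T_X/T_C$ be the normal sheaf and
$N$ its quotient by torsion. We set
\[
T=T_0V,\qquad A=f^*\omega_X,\qquad\text{so that}\qquad
N=\omega_C\otimes A(R)^{-1}.
\]
The space $\Def(f)$ of deformations of $f$ with fixed target has tangent
space $H^0(N_f)$, and
\begin{equation}\label{dim}
\dim V=\dim\Def(f)\ge\chi(N_f)=g-1-\kappa .
\end{equation}
By an observation of Arbarello and Cornalba the natural map $T\to H^0(N)$ is
injective. We regard $T$ as a subspace of $H^0(N)$.

\begin{lm}\label{cases}
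One of the following holds.
\begin{enumerate}
\item[(a)] $R=0$, $h^0(A)=0$, and $T=H^0(N)$ has dimension $g-1-\kappa$.
\item[(b)] $R=0$, $h^0(A)=1$, $h^0(N)=g-\kappa$, and $T$ has codimension at
most one in $H^0(N)$.
\item[(c)] $R$ is a single point $p$, $h^0(A(p))=1$, and $T=H^0(N)$ has
dimension $g-1-\kappa$.
\end{enumerate}
\end{lm}

\begin{proof}
Let $r=\deg R$. By Riemann--Roch,
\[
h^0(N)=g-1-\kappa-r+h^0(A(R)),
\]
so \eqref{dim} gives $h^0(A(R))\ge r$. If $r\ge2$, subtracting $r-2$ points
from $A(R)$ leaves a line bundle of degree $\kappa+2$ with two independent
sections, contrary to \eqref{one}. Hence $r\le1$. Then $h^0(A(R))\le1$ by
\eqref{one}, and the three cases follow.
\end{proof}

Suppose now that $f$ is an immersion and $f(C)$ is not nodal. Then some
point $x\in f(C)$ lies on two tangent branches, or on three pairwise
transverse branches. Let $D=\sum p_i$ be the sum of the corresponding two or
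three points of $C$; we call it a \emph{bad divisor}.

The singular point moves with the curve, giving a map $x:V\to X$. For
$v\in T$, the value $v(p_i)$ is the class of $dx(v)$ modulo the tangent line
to the $i$-th branch. Hence the restriction map factors as
\begin{equation}\label{factor}
T\xrightarrow{\ dx\ }T_xX\longrightarrow N|_D .
\end{equation}
In both cases the image of $T_xX$ is a hyperplane in $N|_D$ whose equation
involves every one of the points $p_i$. If $\deg D=3$, the second map is
injective.

\subsection{Plan of the proof}

After two lemmas in Section~\ref{derivative}, we will go through the cases
of Lemma~\ref{cases} as follows.

\begin{itemize}
\item In case (a) there is no bad divisor of degree $3$
(Proposition~\ref{triple}). This is the cross-ratio argument.
\item In case (a) there is no bad divisor of degree $2$
(Proposition~\ref{tacnode}).
\item In case (b) there is no bad divisor (Proposition~\ref{caseb}), and
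case (c) does not occur (Proposition~\ref{cusp}). For both statements we
construct a holomorphic $2$-form near the curve, and deduce that $V$ would
be too small to be maximal.
\end{itemize}

\subsection{The logarithmic derivative}\label{derivative}

We first record what (GL) and (CM) give in our situation.

\begin{lm}\label{product}
Let $G$ and $D$ be effective divisors on $C$ with $\deg G\le\kappa+3$ and
$\deg(G+D)\le\kappa+4$. Then $L=\omega_C(-G)$ is very ample, and
\[
H^0(L)\cdot H^0(L(-D))=H^0(L^2(-D)).
\]
\end{lm}

\begin{proof}
By \eqref{one} and Riemann--Roch, $L$ is very ample, $h^1(L)=1$, and $L(-D)$
has no base points. We use induction on $\deg D$.

By (CM) we have $\Cliff(C)\ge\kappa+4\ge\deg G+1$. Thus
$\deg L\ge2g-1-\Cliff(C)$, and the case $D=0$ is (GL).

If $D$ is a point $p$, choose a basis $u_0,u_1,\dots$ of $H^0(L)$ in which
only $u_0$ is nonzero at $p$. A quadratic form in the $u_i$ that vanishes at
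$p$ has no term $u_0^2$. So this case follows from the previous one.

If $\deg D\ge2$, take a point $p$ of $D$. The pair $(G+p,D-p)$ satisfies the
hypotheses, so our product contains $H^0(L^2(-D-p))$. It also contains a
section of $L^2(-D)$ that does not vanish at $p$, and so it is all of
$H^0(L^2(-D))$.
\end{proof}

Now let $\cD$ be a sum, possibly empty, of disjoint sections of $\pi$, and
let $D$ be its restriction to $C$. Suppose that $h^0(A(D))=1$. A generator
then extends to a section $s$ of $\Phi^*\omega_X(\cD)$ that is nonzero on
every fiber. We write $D'$ for the divisor of zeroes of $s|_C$ \emph{as a
section of $A(D)$}. Thus
\[
A(D)\cong\cO_C(D'),\qquad \deg D'=\kappa+\deg D .
\]

For a nonzero subspace $U\subset T$, let $L_U\subset N$ be the subsheaf that
it generates, and define a vector bundle $M_U$ by
\begin{equation}\label{kernel}
0\longrightarrow M_U\longrightarrow U\otimes\cO_C\longrightarrow
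L_U\longrightarrow0 .
\end{equation}
Let $v$ be a local section of $M_U$. If we lift $v$ to $T_{\cC}|_C$ and
apply $d\Phi$, we land in the kernel $T_C(R)$ of $f^*T_X\to N$. Correcting
the lift by this vertical field, we obtain a unique meromorphic lift
$\tilde v$ with
\[
d\Phi(\tilde v)=0,
\]
and its poles are bounded by $R$. In local coordinates $z,w$ on $X$, write
$s=a\cdot dz\wedge dw$, where $a$ is a meromorphic function on $\cC$, and set
\[
\delta(v)=\frac{\tilde v(a)}{a}.
\]
This does not depend on the coordinates, because $\tilde v$ kills functions
pulled back from $X$. We have thus defined a map of $\cO_C$-modules
\begin{equation}\label{delta}
\delta:M_U\longrightarrow\cO_C(D+D'+R).
\end{equation}
We say that $\delta$ is \emph{constant on $U$} if it is the restriction of
$c\otimes1:U\otimes\cO_C\to\cO_C$ for some linear form $c$ on $U$. In that
case it has no poles.

\begin{lm}\label{constant}
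Let $B$ be an effective divisor of degree at most $\kappa+6$ such that
$\delta(M_U)\subset\cO_C(B)$. If
\[
U\cdot H^0(\omega_C(-B))=H^0(L_U\otimes\omega_C(-B)),
\]
then $\delta$ is constant on $U$.
\end{lm}

\begin{proof}
Applying $\Hom(-,\cO_C(B))$ to \eqref{kernel} gives an exact sequence
\[
U^*\otimes H^0(\cO(B))\to\Hom(M_U,\cO(B))\to H^1(L_U^{-1}(B))\to
U^*\otimes H^1(\cO(B)).
\]
The last map is Serre dual to the multiplication map of the statement, so it
is injective. The first map is therefore surjective. Finally,
$H^0(\cO(B))$ consists of the constants by \eqref{one}.
\end{proof}

\begin{rem}
Splitting an extension by means of a surjective multiplication map is a
familiar device; compare \cite{GL}, and its use for curves on K3 surfaces in
\cite{BM}.
\end{rem}

\subsection{Triple points and tacnodes}

In this section we assume that we are in case (a) and that $D$ is a bad
divisor. Since $H^1(N)=0$, the cokernel of $T=H^0(N)\to N|_D$ has dimension
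$h^0(A(D))$. This number is positive by \eqref{factor}, and hence equal to
$1$ by \eqref{one}. We take $s$ and $D'$ as above. As $h^0(A)=0$, the
section $s|_C$ has a pole at some point of $D$. We set
\[
U=H^0(N(-D)).
\]
The bundle $N(-D)\cong\omega_C(-D')$ is very ample by Lemma~\ref{product}.
So $L_U=N(-D)$, and the fiber of $M_U$ at a point $p$ is $H^0(N(-D-p))$.

Choose coordinates $z,w$ centered at the singular point, such that the
branches in question are graphs over the $z$-axis. Let $u$ denote local
coordinates on $V$. Near $p_i$ the functions $z,u$ are coordinates on $\cC$,
and
\[
\Phi(z,u)=(z,w_i(z,u)).
\]
Write $\partial_v$ for the derivative in the direction $v$ with $z$ held
fixed. The section of $N$ given by $v\in T$ is represented near $p_i$ by the
function $\partial_vw_i$. For a local section $v$ of $M_U$ this function
vanishes, so that $\tilde v=\partial_v$.

\begin{prop}\label{triple}
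In case {\rm(a)} there is no bad divisor of degree $3$.
\end{prop}

\begin{proof}
Suppose $\deg D=3$. The image of $T$ in $N|_D$ has dimension $2$, so by
\eqref{factor} the map $dx$ is surjective with kernel $U$. Let $V'\subset V$
be the fiber of $x$ through $0$. It is smooth at $0$, with tangent space
$U$. For $u\in V'$ we may write, near $p_i$,
\[
w_i=z\,m_i(z,u),\qquad s=\frac{b_i(z,u)}{z}\,dz\wedge dw ,
\]
with $m_i$ and $b_i$ holomorphic. Set
\[
\mu_i(u)=m_i(0,u),\qquad \beta_i(u)=b_i(0,u).
\]
The $\mu_i$ are the slopes of the three branches, and are distinct.

We first compute the ratio $\beta_1/\beta_2$ by the residue theorem. Let
$u\in V'$ be near $0$, and let $v\in T_uV$ be any vector, with
$dx(v)=(\xi,\eta)$. Then $s(v\wedge df)$ is a meromorphic differential on
the fiber over $u$. Its only possible poles are the three points $p_i$,
where its residues are $\beta_i(\xi\mu_i-\eta)$. Since $(\xi,\eta)$ is
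arbitrary,
\[
\beta_1+\beta_2+\beta_3=0,\qquad
\beta_1\mu_1+\beta_2\mu_2+\beta_3\mu_3=0 .
\]
The $\beta_i$ are not all zero, so none of them is zero, and we have the
identity of functions on $V'$
\begin{equation}\label{cross}
-\frac{\beta_1}{\beta_2}\;=\;\frac{\mu_2-\mu_3}{\mu_1-\mu_3}.
\end{equation}
The right side is a cross-ratio of the three tangent lines and the line
$z=0$.

Next we compute the derivative of the same ratio using $\delta$. Near $p_i$
we have $\delta(v)=\partial_vb_i/b_i$, which has no pole. Therefore
$\delta(M_U)\subset\cO_C(D')$. As $\deg D'=\kappa+3$, Lemma~\ref{product}
gives
\[
H^0(\omega_C(-D'))\cdot H^0(\omega_C(-D'))=H^0(\omega_C^2(-2D')).
\]
By Lemma~\ref{constant}, $\delta$ is given by a linear form $c$ on $U$.

The divisor $D+D'$ has degree $\kappa+6$, so by \eqref{one} the map
$U\to N(-D)|_D$ is surjective. In our coordinates this map is
$v\mapsto(\partial_v\mu_i)_i$. We can therefore choose $v\in U$ with
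\[
\partial_v\mu_1=\partial_v\mu_2=0,\qquad\partial_v\mu_3\ne0 .
\]
This vector lies in the fiber of $M_U$ both at $p_1$ and at $p_2$. Hence
\[
\frac{\partial_v\beta_1}{\beta_1}=c(v)=\frac{\partial_v\beta_2}{\beta_2},
\]
and $\partial_v$ kills the left side of \eqref{cross}. But the derivative of
the right side is
\[
\frac{\mu_2-\mu_1}{(\mu_1-\mu_3)^2}\,\partial_v\mu_3\ne0,
\]
a contradiction.
\end{proof}

\begin{prop}\label{tacnode}
In case {\rm(a)} there is no bad divisor of degree $2$.
\end{prop}

\begin{proof}
Suppose $\deg D=2$. Now $\deg D'=\kappa+2$, and Lemma~\ref{product} gives
\[
H^0(\omega_C(-D'))\cdot H^0(\omega_C(-D'-D))=H^0(\omega_C^2(-2D'-D)).
\]
By \eqref{delta} and Lemma~\ref{constant} with $B=D+D'$, the map $\delta$ is
constant on $U$. In particular it has no poles.

Let $z_0(u)$ be the $z$-coordinate of the singular point. The two branches
remain tangent throughout the family, so
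\begin{equation}\label{tangent}
w_1-w_2\ \text{ is divisible by }\ (z-z_0(u))^2 .
\end{equation}
Number the points so that $s|_C$ has a pole at $p_1$. Near $p_1$ we then
have $a=b/(z-z_0)$ with $b$ a unit, and so
\[
\delta(v)=\frac{\partial_vz_0}{z}+\frac{\partial_vb}{b}.
\]
It follows that $\partial_vz_0=0$ for every $v$ in the fiber
$H^0(N(-D-p_1))$ of $M_U$ at $p_1$.

For such a $v$, \eqref{tangent} shows that $\partial_vw_1-\partial_vw_2$ is
divisible by $z^2$. The function $\partial_vw_1$ is divisible by $z^2$ by
the choice of $v$, and hence so is $\partial_vw_2$. Thus every section of
$N(-D)$ that vanishes at $p_1$ also vanishes at $p_2$. This is impossible,
as $N(-D)$ is very ample.
\end{proof}

\subsection{Two-forms near the curve}

For the remaining cases we need to improve \eqref{dim} by one.

\begin{lm}\label{form}
Suppose that $h^0(A(R))=1$ and that $\Phi$ is a submersion. Let $s$ be a
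holomorphic section of $\Phi^*\omega_X$, nonzero on every fiber, and suppose
that on the fiber over each $u\in V$ the map $\delta$ is constant on $T_uV$.
Then $\dim V=g-\kappa$.
\end{lm}

\begin{rem}
The second half of the proof is the semiregularity argument (see \cite{B}),
combined with the $T^1$-lifting criterion of Ran and Kawamata \cite{R},
\cite{K}. The $2$-form is defined only along the curve; $X$ itself may have
$p_g=0$.
\end{rem}

\begin{proof}
Let $c_u$ be the linear form on $T_uV$ that induces $\delta$. It is
determined by its restrictions to the fibers of $M_T$ at two general points
of the curve, so it depends holomorphically on $u$. We obtain a $1$-form $c$
on $V$ such that, with $s=a\cdot dz\wedge dw$,
\begin{equation}\label{fibers}
d\log a=\pi^*c\quad\text{on the fibers of $\Phi$.}
\end{equation}

We claim that $c$ is closed. For general $p\in C$, the map $d\pi$ identifies
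the tangent space at $p$ of the fiber of $\Phi$ with the hyperplane
$\{v\in T: v(p)=0\}$. By \eqref{fibers}, $dc$ vanishes on this hyperplane.
The evaluations at general points span $T^*$, and
$\dim T\ge g-1-\kappa\ge\kappa+10>3$. So $dc$ is divisible in the exterior
algebra by three independent linear forms, and is zero.

In an analytic neighborhood of $0$ write $c=d\log\lambda$, and replace $s$
by $s/\lambda$. Now $a$ is locally constant on the fibers of the submersion
$\Phi$. Hence near each point $p\in C$ the section $s$ comes from a unique
germ of a holomorphic $2$-form on $X$ at $f(p)$. Together these germs form a
section $\sigma$ of the inverse image sheaf $f^{-1}\omega_X$, taken in the
classical topology.

Let $f_\Lambda:C_\Lambda\to X$ be any deformation of $f$ over a local Artin
algebra $\Lambda$. Its normal sheaf $N_\Lambda$ is flat over $\Lambda$,
because $T_C\to f^*T_X$ is injective. As $f_\Lambda$ and $f$ are the same
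continuous map, $\sigma$ can be pulled back by $f_\Lambda$. The rule
$v\mapsto\sigma(v\wedge df_\Lambda)$ defines a map
$N_\Lambda\to\omega_{C_\Lambda/\Lambda}$, and hence a map
\[
H^1(N_\Lambda)\longrightarrow H^1(\omega_{C_\Lambda/\Lambda})=\Lambda .
\]
Both sides commute with base change. On the closed fiber the map is
surjective, since the cokernel of $N_f\to\omega_C$ has finite support. By
Nakayama's lemma it is surjective over $\Lambda$. Moreover $H^1(N_\Lambda)$
is a cyclic module, since $h^1(N_f)=h^0(A(R))=1$. So the map is an
isomorphism.

Thus $H^1(N_\Lambda)$ is free, and it follows that $H^0(N_\Lambda)$ commutes
with base change. In particular $H^0(N_\Lambda)\to H^0(N_{\Lambda'})$ is
surjective for every quotient $\Lambda'$ of $\Lambda$. This is the
$T^1$-lifting property, and it implies that $\Def(f)$ is smooth. Its
dimension is then $h^0(N_f)=\chi(N_f)+1=g-\kappa$, and we conclude by
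\eqref{dim}.
\end{proof}

\begin{prop}\label{caseb}
In case {\rm(b)} there is no bad divisor.
\end{prop}

\begin{proof}
We apply the construction of Section~\ref{derivative} with $\cD$ empty. Thus
$s$ is holomorphic, $\deg D'=\kappa$, $N\cong\omega_C(-D')$, and $\delta$
takes values in $\cO_C(D')$. By \eqref{one}, any four distinct points impose
independent conditions on $H^0(N)$.

Suppose that $D$ is a bad divisor. By \eqref{factor}, $T$ lies in a
hyperplane of $H^0(N)$ given by a relation among the values at all the
points of $D$. By Lemma~\ref{cases}, $T$ is equal to this hyperplane. Hence
\[
\dim V=g-1-\kappa,\qquad T\supset H^0(N(-D)).
\]
A base point $q$ of $T$ would give a nontrivial linear relation among the
evaluations of $H^0(N)$ at the points of $D\cup\{q\}$. So $T$ generates $N$,
and $\Phi$ is a submersion along $C$.

By Lemma~\ref{product}, $T\cdot H^0(N)$ contains $H^0(N^2(-D))$. It also
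maps onto $N^2|_D$, because $H^0(N)$ maps onto $N|_D$ and a general element
of $T$ vanishes nowhere on $D$. Therefore $T\cdot H^0(N)=H^0(N^2)$. By
Lemma~\ref{constant} with $B=D'$, the map $\delta$ is constant on $T$. Now
Lemma~\ref{form} gives $\dim V=g-\kappa$, a contradiction.
\end{proof}

\begin{prop}\label{cusp}
Case {\rm(c)} does not occur.
\end{prop}

\begin{proof}
Suppose that it does. We apply the construction of Section~\ref{derivative}
with $\cD$ the section of ramification points, so that $D=R=p$. Then
$\deg D'=\kappa+1$, and $N\cong\omega_C(-D')$ is very ample. By
\eqref{delta}, $\delta$ maps $M_T$ to $\cO_C(D'+2p)$. Lemma~\ref{product},
applied to the pair $(D',2p)$, and Lemma~\ref{constant} show that $\delta$
is given by a linear form $c$ on $T$.

We claim that $\Phi$ is a submersion along $C$. Away from $p$ this holds
because $T=H^0(N)$ generates $N$. Near $p$, choose coordinates $t,u$ on
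$\cC$ with $\cD=\{t=0\}$. In coordinates on $X$ we have
\[
\Phi(t,u)=x(u)+t^2\,\Psi(t,u),\qquad\Psi(0,0)\ne0 .
\]
Thus $\partial_v\Phi\equiv dx(v)$ modulo $t^2$, and the restriction
$T\to N|_{2p}$ factors through $dx$. This restriction is surjective, since
$N$ is very ample. So $dx$ has rank $2$, which proves the claim.

It follows that there is a local holomorphic vector field $\xi$, tangent to
the fibers of $\Phi$, whose value at $p$ is $\partial/\partial t$. Along
$C$ we have $\xi(a)/a=c(d\pi(\xi))$, which is holomorphic. If $s|_C$ had a
pole at $p$, we could write $a=b/t$ with $b$ a unit, and then
\[
\xi(a)/a=-\xi(t)/t+\xi(b)/b
\]
would have a pole at $p$. So $s|_C$ has no pole. Since $C$ is a general
fiber, $s$ is a holomorphic section of $\Phi^*\omega_X$. Lemma~\ref{form}
now gives $\dim V=g-\kappa$, contrary to Lemma~\ref{cases}.
\end{proof}

By Proposition~\ref{cusp} the map $f$ is an immersion, and by
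Propositions~\ref{triple}, \ref{tacnode} and \ref{caseb} it has no bad
divisor. Together with the reductions of Section~\ref{setup}, this gives our
main result.

\begin{thm}\label{main}
Let $Z$ be an integral curve on a smooth complex projective surface $X$, and
let $C$ be its normalization. If $\gon(C)\ge(K_X\cdot Z)+7$, then the
general member of every maximal family containing $Z$ is nodal.
\end{thm}

\section{Persistent singularities}

\subsection{A remark on \'etale maps}

In each of our examples the curve is the image of a smooth curve under a
quotient map. We will use the following observation.

\begin{lm}\label{lift}
Let $C$ be a smooth connected projective curve on a smooth surface $Y$, and
let $\psi$ be an \'etale map from a neighborhood of $C$ to $X$. Suppose that
$C\to\psi(C)$ is birational, and that $\psi(C')$ is not nodal for any
sufficiently small deformation $C'$ of $C$ in $Y$. Then $\psi(C)$ is
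persistently non-nodal, and $(K_X\cdot\psi(C))=(K_Y\cdot C)$.
\end{lm}

\begin{proof}
The normalization of a maximal family containing $\psi(C)$ carries a
simultaneous normalization of the curves. Near a point over $\psi(C)$, this
is a deformation of the map $C\to X$, and it lifts to $Y$ because $\psi$ is
\'etale. So the family has a nonempty open subset, in the classical
topology, with no nodal member. The nodal members form a Zariski open
subset, which must therefore be empty. The last assertion holds because
$\psi^*\omega_X=\omega_Y$ near $C$.
\end{proof}

\subsection{Cyclic triple covers}\label{sharp}

Let $\Gamma$ be a smooth curve of genus $\gamma\ge0$, and let $\theta$ be a
line bundle of degree $\gamma-1$ on $\Gamma$ with no sections. Take a line
bundle $H$ of large degree $\ell$ and a section $F$ of $H^3$ with simple
zeroes. Let $\nu:C\to\Gamma$ be the triple cover $y^3=F$. Its genus is
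$g=3\gamma-2+3\ell$.

By the Castelnuovo--Severi inequality, a map $C\to\PP^1$ of degree $d$ that
does not factor through $\nu$ satisfies $g\le3\gamma+2(d-1)$. For large
$\ell$ we therefore have
\[
\gon(C)=3\gon(\Gamma).
\]

Let $P=\nu^*(\theta\otimes H^2)$, and let $Y$ be the ruled surface obtained
by adding a section at infinity to the total space of $P$. Since
$\nu_*P=(\theta\otimes H^2)\oplus(\theta\otimes H)\oplus\theta$ and
$H^0(\theta)=0$, every section of $P$ has the form
\[
w=a+by,\qquad a\in H^0(\theta\otimes H^2),\quad b\in H^0(\theta\otimes H).
\]
Let $C_{a,b}\subset Y$ be the graph of this section. By adjunction,
\[
(K_Y\cdot C_{a,b})=2g-2-\deg P=3\gamma-3 .
\]
A small deformation of $C_{a,b}$ is again a section disjoint from infinity,
so it is again of this form.

Let $\zeta$ be a primitive cube root of unity, and let $\rho$ act on $Y$
over $\Gamma$ by $(y,w)\mapsto(\zeta y,\zeta w)$. Its fixed points are the
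finitely many points with $y=0$ and $w\in\{0,\infty\}$. Let $X$ be the
minimal resolution of $Y/\langle\rho\rangle$.

Choose $a$ to be nonzero at all the zeroes of $F$; this is an open
condition. Then $C_{a,b}$ avoids the fixed points, and the quotient map to
$X$ is \'etale near it. We have
\[
\rho(C_{a,b})=C_{\zeta a,b}.
\]
The three translates of $C_{a,b}$ are thus distinct, so $C_{a,b}$ maps
birationally onto its image. But $a$ has a zero, and over it the three
translates pass through a common point. The image therefore has a point of
multiplicity $3$, and Lemma~\ref{lift} applies.

For $\gamma=0$ we obtain $\kappa=-3$ and gonality $3$. For $\gamma=1$ we
obtain $\kappa=0$ and gonality $6$. A general curve $\Gamma$ of genus
$\gamma$ has gonality at least $(\gamma+2)/2$, and then
$\gon(C)\ge(\kappa+9)/2$. This proves

\begin{thm}\label{thmsharp}
Let $\kappa\ge-3$ be a multiple of $3$. There are smooth projective surfaces
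$X$ and persistently non-nodal curves $Z\subset X$ of arbitrarily large
geometric genus such that $(K_X\cdot Z)=\kappa$ and the normalization has
gonality at least $(\kappa+9)/2$. For $\kappa=-3$ and $\kappa=0$ the
gonality may be taken equal to $\kappa+6$.
\end{thm}

\subsection{Tangent branches on an Enriques surface}

We use the base change construction of Enriques surfaces, in the form given
by Hulek and Sch\"utt \cite{HS}. Severi varieties on surfaces of this type
have been studied by Pesatori \cite{P}. What we need in addition is that the
section entering the construction be \emph{tangent} to the zero section.

Let $r$ be a coordinate on $\PP^1$, and put $e=r-1$. Let $W(r)$ be the
Taylor polynomial of degree $7$ of $r^{-1/2}$ at $r=1$. Then $rW^2-1$ has
degree $15$ and is divisible by $e^8$, so that
\[
rW^2=1+e^8\alpha(r)+e^{12}\beta(r)
\]
with polynomials $\alpha,\beta$ of degree at most $3$. For a general
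constant $\lambda$, consider the Weierstrass equation
\[
y^2=x^3+(\alpha+\lambda e^4)\,x+(\beta-\lambda),
\]
whose coefficients we regard as binary forms of degrees $4$ and $6$. Over
$r=0$ and $r=1$ the discriminant is a nonconstant polynomial in $\lambda$,
and the fiber over $r=\infty$ is $y^2=x^3+\lambda x$. So these three fibers
are smooth. The equation is minimal, since $\beta-\lambda$ is nonzero of
degree at most $3$. It therefore defines a rational elliptic surface $S$.

Let $Y$ be the double cover of $S$ given by $r=t^2$. It is branched along
two smooth fibers, and so is a K3 surface. Let $\iota$ be the covering
involution $t\mapsto-t$. The elliptic fibration of $Y$ has the section
\[
Q:\qquad x=e^{-4},\quad y=t\,W e^{-6}.
\]
Let $\tau$ be the automorphism of $Y$ given by translation by $Q$. From the
formula we read off three properties.

\begin{itemize}
\item Replacing $t$ by $-t$ changes $Q$ into $-Q$. Hence
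$\iota\tau\iota=\tau^{-1}$, and $\rho=\tau\iota$ is an involution.
\item Over $t=0$ and $t=\infty$, the section $Q$ passes through the points
$(1,0)$ and $(0,0)$ respectively, which have order $2$. Since $\iota$ is the
identity on these two fibers, $\rho$ has no fixed points. Thus
$X=Y/\langle\rho\rangle$ is an Enriques surface.
\item At $t=1$, the local parameter $x/y$ of the zero section vanishes to
order $2$ on $Q$. So $\tau$ is the identity on the double fiber $2F_1$ over
$t=1$. Moreover $Q$ has infinite order, since a nonzero torsion section
cannot meet the zero section in a smooth fiber.
\end{itemize}

The surface $S$ has a birational morphism to the ruled surface
$\mathbb F_1$. Pulling back very ample classes of sections, we obtain base
point free systems $|M|$ of smooth rational curves with $d=-(K_S\cdot M)$
arbitrarily large, and $\dim|M|=d-1$. The preimage $C\subset Y$ of a general
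member is a double cover of $\PP^1$ with $2d$ branch points, so it has genus
$d-1$. As $Y$ is a K3 surface, $\dim|C|=d-1$. Hence every member of $|C|$ is
pulled back from $S$.

A small deformation $C'$ of $C$ lies in $|C|$, and is therefore invariant
under $\iota$. Thus $\rho(C')=\tau(C')$. This curve is different from $C'$,
because a translation of infinite order preserves no nonempty finite subset
of the generic fiber. So $C'$ maps birationally onto its image in $X$. On
the other hand, $C'$ and $\tau(C')$ both contain the scheme $C'\cap2F_1$.
They are therefore tangent at each point of $C'\cap F_1$, and the image of
$C'$ has two tangent branches. By Lemma~\ref{lift} we conclude:

\begin{thm}\label{enriques}
There is an Enriques surface containing persistently non-nodal curves of
arbitrarily large geometric genus. Their normalizations are hyperelliptic.
\end{thm}

\subsection{Triple points on a bielliptic surface}

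Let $E$ be an elliptic curve and $a,b$ a basis of its $3$-torsion subgroup.
Let $E'=\mathbb C/\ZZ[\zeta]$, and let $c\in E'$ be a nonzero point fixed by
$\zeta$. The automorphisms
\[
\alpha(z,w)=(z+a,\zeta w),\qquad\beta(z,w)=(z+b,w+c)
\]
generate a free action of $(\ZZ/3)^2$ on $E\times E'$. We set
\[
Y=(E\times E')/\langle\alpha\rangle,\qquad X=Y/\langle\beta\rangle .
\]
Both are bielliptic surfaces, and $Y\to X$ is \'etale.

The surface $Y$ has the Albanese map $q:Y\to\bar E=E/\langle a\rangle$ and
the elliptic fibration $h:Y\to E'/\langle\zeta\rangle\cong\PP^1$. The latter
has three triple fibers $3F_i$, where $F_i$ is the image of $E\times\{ic\}$
for $i\in\ZZ/3$. We identify each $F_i$ with $\bar E$ by means of $q$. Then
$\beta$ carries the point $z$ of $F_i$ to the point $z+b$ of $F_{i+1}$.

The normal bundle of $F_i$ has order $3$ and becomes trivial on $E$. It is
therefore $\cO([\epsilon b]-[0])$ with $\epsilon=\pm1$, and the action of
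$\beta$ shows that $\epsilon$ is independent of $i$. Choose large integers
$n_i\equiv\epsilon i\pmod3$, and for $z\in\bar E$ put
\[
L_z=\cO_Y\Bigl(q^{-1}(z)+\sum n_iF_i\Bigr).
\]
These ample bundles make up a full algebraic equivalence class, and
\[
L_z|_{F_i}=\cO([z+ib]).
\]
Hence every curve in $|L_z|$ passes through the three points $z+ib\in F_i$.
These points form an orbit of $\beta$.

It remains to find a suitable curve in $|L_0|$. This bundle has degree $3$
on the smooth fibers of $h$ and degree $1$ on each $F_i$. Filtering
$\cO_{3F_i}$ by powers of the conormal bundle, we see that $H^1$ vanishes on
every fiber, and that sections over $F_i$ extend to $3F_i$. Increasing an
$n_i$ by $3$ twists $h_*L_0$ by $\cO(1)$, so for large $n_i$ this direct
image is globally generated. The three points above are then the only base
points of $|L_0|$.

A general member $C$ has $(C\cdot F_i)=1$ and contains no $F_i$, so it is
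smooth at the base points. It is smooth elsewhere by Bertini's theorem, and
connected because $L_0$ is ample. Its genus is $1+\sum n_i$, and it has
degree $3$ over $\PP^1$. Finally $\beta(C)\ne C$: invariance is a closed
condition, and $|L_0|$ contains the sum of a fixed divisor and a general
fiber of $h$, which is not invariant.

So $C$ maps birationally onto its image in $X$, and so does every small
deformation of $C$. Each of these images has a point with at least three
branches. Lemma~\ref{lift} gives

\begin{thm}\label{bielliptic}
The bielliptic surface $X=(E\times E')/(\ZZ/3)^2$ contains persistently
non-nodal curves of arbitrarily large geometric genus. Their normalizations
are trigonal.
\end{thm}

\begin{thebibliography}{BM}

\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Su una congettura di
Petri}, Comment. Math. Helv. 56 (1981).

\bibitem[BM]{BM} A. Beauville, J.-Y. M\'erindol, \emph{Sections hyperplanes
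des surfaces K3}, Duke Math. J. 55 (1987).

\bibitem[B]{B} S. Bloch, \emph{Semi-regularity and de Rham cohomology},
Invent. Math. 17 (1972).

\bibitem[CM]{CM} M. Coppens, G. Martens, \emph{Secant spaces and Clifford's
theorem}, Compositio Math. 78 (1991).

\bibitem[DS]{DS} T. Dedieu, E. Sernesi, \emph{Equigeneric and equisingular
families of curves on surfaces}, Publ. Mat. 61 (2017); arXiv:1410.4221.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{On the projective normality
of complete linear series on an algebraic curve}, Invent. Math. 83 (1986).

\bibitem[H]{H} J. Harris, \emph{On the Severi problem}, Invent. Math. 84
(1986).

\bibitem[HS]{HS} K. Hulek, M. Sch\"utt, \emph{Enriques surfaces and Jacobian
elliptic K3 surfaces}, Math. Z. 268 (2011); arXiv:0912.0608.

\bibitem[K]{K} Y. Kawamata, \emph{Unobstructed deformations: a remark on a
paper of Z. Ran}, J. Algebraic Geom. 1 (1992).

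\bibitem[KS]{KS} S. Kleiman, V. Shende, \emph{On the G\"ottsche threshold},
with an appendix by I. Tyomkin, arXiv:1204.6254.

\bibitem[P]{P} S. Pesatori, \emph{Severi varieties on Enriques surfaces of
base change type and on rational elliptic surfaces}, arXiv:2506.18453.

\bibitem[R]{R} Z. Ran, \emph{Deformations of manifolds with torsion or
negative canonical bundle}, J. Algebraic Geom. 1 (1992).

\bibitem[T]{T} B. Teissier, \emph{R\'esolution simultan\'ee I, II}, in
S\'eminaire sur les singularit\'es des surfaces, Lecture Notes in Math. 777,
Springer, 1980.

\bibitem[Z]{Z} O. Zariski, \emph{Dimension-theoretic characterization of
maximal irreducible algebraic systems of plane nodal curves of a given order
$n$ and with a given number $d$ of nodes}, Amer. J. Math. 104 (1982).

\end{thebibliography}

\end{document}
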